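\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Self-Duality via a Koszul Cycle]{Self-Duality of Generalized Eagon-Northcott Complexes via a Koszul Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 13D02, 15A69}

\begin{abstract}
Reed proved that a generalized Eagon-Northcott complex attached to a finite length Koszul module is self-dual. Raicu, Sam, Weyman and Yang later found a shorter argument in the derived category of projective space. We give an elementary proof in which the isomorphism is written down directly, as the comultiplication of a single Koszul cycle made of minors. The proof uses no sheaves, derived categories or representation theory, and Reed's version of Hermite Reciprocity follows from it.
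\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be the standard representation of $SL_2(\Cc)$. Hermite Reciprocity provides isomorphisms
\[\Sym^m(\Sym^nU)\cong\wedge^m(\Sym^{m+n-1}U)\cong\Sym^n(\Sym^mU).\]
Their existence follows from a comparison of characters, but applications to syzygies, such as the proof of the generic Green conjecture in \cite{AFPRW}, call for specific maps. Raicu and Sam \cite{RS} showed that several natural constructions lead to the same map. Reed \cite{Reed} found a different one while proving that a certain complex is isomorphic to its dual. We show here that the whole isomorphism of complexes can be obtained by differentiating this one map, and that this gives a simple proof of Reed's theorem.

For a map $\varphi:F\to G$ of free modules of ranks $f\geq g$, put $r=f-g+1$. The complex in question is the generalized Eagon-Northcott complex \cite[Appendix A2.6]{Eis}
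\[\Sym^r(\varphi):\quad 0\to\wedge^rF\to\wedge^{r-1}F\otimes G\to\cdots\to F\otimes\Sym^{r-1}G\to\Sym^rG\to0.\]
Its sequence of ranks is palindromic. It fails to be self-dual for a generic matrix with $g>1$ \cite[Remark 2.1]{Reed}, but it is self-dual for a Hankel matrix \cite[Remark 3.7]{CMSV}, \cite[Section 5]{RS}. In both cases the complex is a resolution, so the question is one about modules. Reed's examples are in general not resolutions. The basic one comes from binary forms.

\begin{theorem}[{\cite[Theorem 1.1]{Reed}}]\label{special}
Let $b\geq2$ and $S=\Sym(\Sym^bU)$. If
\[\varphi:\Sym^{2b-2}U\otimes S(-1)\to\Sym^bU\otimes S\]
is induced by the inclusion $\Sym^{2b-2}U\subset\Sym^bU\otimes\Sym^bU$, then $\Sym^{b-1}(\varphi)$ is self-dual.
\end{theorem}

Here $\Sym^{2b-2}U$ lies in $\wedge^2(\Sym^bU)$, and its Koszul module is the Weyman module of \cite{AFPRW}. The general theorem allows any subspace of the same dimension whose Koszul module has finite length.

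\begin{theorem}[{\cite[Theorem 1.2]{Reed}}]\label{main}
Let $V_0$ be a complex vector space of dimension $b+1$, where $b\geq1$, and let $S=\Sym(V_0)$. Given a subspace $V_1\subset\wedge^2V_0$ of dimension $2b-1$, restrict the Koszul differential to obtain a complex
\begin{equation}\label{koszul}
V_1\otimes S(-1)\xrightarrow{\ \varphi\ }V_0\otimes S\to S(1)\to0.
\end{equation}
If its homology at $V_0\otimes S$ has finite length, then $\Sym^{b-1}(\varphi)$ is self-dual.
\end{theorem}

Reed's proof compares the complex and its dual by mapping both to the resolution of a power of the maximal ideal. It uses the Bernstein-Gel'fand-Gel'fand correspondence, the Borel-Weil-Bott theorem, spectral sequences and plethysm. The simplest earlier proof known to us is due to Raicu, Sam, Weyman and Yang \cite[Section 3]{RSWY}; they apply it to a generalization of Theorem \ref{special}, but it works equally well for Theorem \ref{main}. For a two-term complex $\mathcal A$ of vector bundles whose cokernel is a line bundle, they construct a perfect pairing in the derived category, by passing through a divided power of the complex $\mathcal A\otimes\mathcal A$ and inverting a quasi-isomorphism. Beilinson's description of the derived category of $\Pp^b$ then shows that an isomorphism of complexes exists.

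Our proof starts from an actual chain map, so nothing has to be inverted or lifted. Let $r=b-1$. The $b\times b$ minors of $\varphi$ give a tensor $\omega\in\wedge^rV_1\otimes\Sym^rV_0$, and the isomorphism is given on generators by
\begin{equation}\label{formula}
\wedge^{r-i}V_1^*\otimes\Sym^iV_0^*\to\wedge^iV_1\otimes\Sym^{r-i}V_0,\qquad \alpha\otimes D\mapsto\pm\,\iota_\alpha(D\omega).
\end{equation}
Here $D$ acts by differentiation, $\iota_\alpha$ is contraction, and the sign depends only on $i$ and $r$. The main point is that the skew-symmetry of the elements of $V_1$ makes $\omega$ a cycle in the larger complex $\Sym^{2r}(\varphi)$. This forces \eqref{formula} to be a chain map. Away from the origin it acts on homology by binomial coefficients, and its mapping cone is too short to have homology only at the origin.

Several ingredients come from earlier work. The tensor $\omega$ is Reed's map $\psi_{b,0}$, which we construct afresh; its invertibility, an input in \cite{Reed}, is a consequence here. Checking a duality locally by splitting off an acyclic summand, and concluding by minimality, are steps shared with \cite[Section 3]{RSWY}. Lemma \ref{short} is a form of the acyclicity lemma of Peskine and Szpiro \cite{PS}. Comultiplication of Koszul cycles is used in \cite{BCR}, and reading off a duality from the components of an element of a tensor square is familiar from catalecticants and from Morley forms \cite{Jou}. The proof of Theorem \ref{main} does not invoke any result of these papers.

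Section \ref{prelim} fixes notation and gives a criterion for a chain map to be an isomorphism. Section \ref{maps} turns Koszul cycles into chain maps. Section \ref{cycle} constructs $\omega$ and completes the proof of Theorem \ref{main}. Section \ref{hermite} deduces Theorem \ref{special} and Hermite Reciprocity, and shows that the method also recovers the generalization in \cite{RSWY}.

\section{Preliminaries}\label{prelim}

Let $\varphi:F\to G$ be a map of finite free modules over a commutative ring. Its Koszul algebra is
\[A(\varphi)=\wedge F\otimes\Sym G,\]
with $F$ in homological degree $1$ and $G$ in homological degree $0$. The differential $d$ is the derivation equal to $\varphi$ on $F$ and to zero on $G$. As a complex, $A(\varphi)$ is the direct sum of the complexes $\Sym^n(\varphi)$, where
\[\Sym^n(\varphi)_i=\wedge^iF\otimes\Sym^{n-i}G.\]
For $C=\Sym^r(\varphi)$, the dual complex $C^\vee$ has terms $C^\vee_i=(C_{r-i})^*$ and differentials $(-1)^id^*:C_i^\vee\to C_{i-1}^\vee$. Other choices of sign give isomorphic complexes. We call $C$ \emph{self-dual} if $C^\vee\cong C$, allowing a twist of the internal grading.

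Write $S=\Sym(V_0)=\Cc[z_0,\dots,z_b]$ and $\mm=(z_0,\dots,z_b)$. Elements of $S$ are polynomial functions on $V_0^*$. For $x\in V_0^*$, the symbol $|_x$ denotes evaluation at $x$ of a map or a complex of free $S$-modules. A complex is \emph{minimal} if its differentials have entries in $\mm$.

\begin{lemma}\label{short}
Let $\theta$ be a homogeneous chain map between minimal complexes of finite graded free $S$-modules, both concentrated in homological degrees $0,\dots,b-1$. If $\theta|_x$ is a quasi-isomorphism for all $x\neq0$, then $\theta$ is an isomorphism.
\end{lemma}

\begin{proof}
The mapping cone $E$ of $\theta$ lies in degrees $0,\dots,b$, and $E|_x$ is exact for $x\neq0$. The localization of $E$ at such an $x$ is then exact as well: by Nakayama's lemma its rightmost differential is onto, so we can split it off and repeat. Thus the homology of $E$ is killed by a power of $\mm$.

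Put $E^j=E/(z_0,\dots,z_{j-1})E$, so that $E^0=E$ and $E^{b+1}=E/\mm E$. For $0\leq j\leq b$ there are exact sequences
\[H_{s+1}(E^j)\to H_{s+1}(E^{j+1})\to H_s(E^j)\xrightarrow{\ z_j\ }H_s(E^j).\]
By induction on $j$, every $H_s(E^j)$ is killed by a power of $\mm$. So $z_j$ acts nilpotently, and $H_s(E^j)\neq0$ implies $H_{s+1}(E^{j+1})\neq0$. A nonzero $H_s(E)$ would therefore give $H_{s+b+1}(E^{b+1})\neq0$, which is impossible since $s+b+1>b$.

Hence $E$ is exact, and by the same sequences so is $E/\mm E$. This says that $\theta$ modulo $\mm$ is a quasi-isomorphism between complexes with zero differentials, that is, an isomorphism. By the graded Nakayama lemma, $\theta$ is an isomorphism.
\end{proof}

\section{Chain Maps from Koszul Cycles}\label{maps}

The comultiplication $\Delta:A(\varphi)\to A(\varphi)\otimes A(\varphi)$ is the map of graded-commutative algebras given by $v\mapsto v\otimes1+1\otimes v$ for $v$ in $F$ or $G$. It commutes with the differentials, because it does so on these generators.

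Let $C=\Sym^r(\varphi)$, and let $\omega\in\wedge^rF\otimes\Sym^rG$ be a cycle. The component of $\Delta\omega$ in the summand $C\otimes C$ is again a cycle. Write it as $\sum_i\theta_i$, with $\theta_i\in C_i\otimes C_{r-i}$. The cycle condition is
\[(d\otimes1)\theta_i+(-1)^{i-1}(1\otimes d)\theta_{i-1}=0.\]
If we regard $\theta_i$ as a map $(C_{r-i})^*\to C_i$, this reads $d\circ\theta_i=\theta_{i-1}\circ(-1)^id^*$. So the $\theta_i$ form a chain map
\[\theta(\omega):C^\vee\to C.\]
The construction commutes with base change. We next examine it over $\Cc$.

\begin{lemma}\label{fiber}
Let $u:F\to G$ be a map of finite dimensional complex vector spaces, with kernel $M$ of dimension $r$ and cokernel $L$ of dimension $1$. Let $\omega\in\wedge^rF\otimes\Sym^rG$ be a cycle of $A(u)$ whose image in $\wedge^rF\otimes\Sym^rL$ spans the line $\wedge^rM\otimes\Sym^rL$. Then $\theta(\omega)$ is a quasi-isomorphism.
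\end{lemma}

\begin{proof}
Choose decompositions $F=M\oplus T$ and $G=\Cc\ell\oplus u(T)$. Then
\[A(u)=\big(\wedge M\otimes\Cc[\ell]\big)\otimes\big(\wedge T\otimes\Sym u(T)\big).\]
The first factor is the Koszul algebra of the zero map $M\to\Cc\ell$. The second is the Koszul complex on the variables of a polynomial ring, so it resolves $\Cc$. Hence the algebra map $\pi:A(u)\to\wedge M\otimes\Cc[\ell]$ that kills $T$ and $u(T)$ is a quasi-isomorphism. The same holds for its restriction to the summands $\Sym^r$, and for the transpose $\pi^\vee$ of that restriction. Since $\pi$ commutes with $\Delta$, we have
\[\pi\circ\theta(\omega)\circ\pi^\vee=\theta(\pi\omega),\]
so it suffices to show that $\theta(\pi\omega)$ is invertible.

Let $m_1,\dots,m_r$ be a basis of $M$. By hypothesis $\pi\omega=(m_1\wedge\cdots\wedge m_r)\,\ell^r$ up to a nonzero scalar. By the binomial theorem, the relevant component of its comultiplication is
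\[\sum_{I\subset\{1,\dots,r\}}\pm\binom{r}{|I|}\;m_I\,\ell^{\,r-|I|}\otimes m_{I^c}\,\ell^{\,|I|},\]
where $m_I=\bigwedge_{k\in I}m_k$ and $I^c$ is the complement of $I$. In the basis $\{m_I\ell^{\,r-|I|}\}$ and its dual, the matrix of $\theta(\pi\omega)$ thus has exactly one nonzero entry in each row and column.
\end{proof}

\section{Self-Duality via a Cycle of Minors}\label{cycle}

In this section $V_1$ and $\varphi$ are as in Theorem \ref{main}, and $r=b-1$. An element $v\in V_1$ is an alternating bilinear form on $V_0^*$, and $\varphi|_x:V_1\to V_0$ sends $v$ to $v(x,-)$. By hypothesis, \eqref{koszul} is exact after localizing at any $x\neq0$. Since tensor products are right exact,
\begin{equation}\label{rank}
\im(\varphi|_x)=\ker(x:V_0\to\Cc)\qquad\text{for all }x\neq0.
\end{equation}
In particular, $\varphi|_x$ has rank $b$, and its kernel has dimension $(2b-1)-b=r$.

We view elements of $\wedge^rV_1\otimes\Sym^rV_0$ as polynomial maps $V_0^*\to\wedge^rV_1$. The following is Cramer's rule.

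\begin{lemma}\label{minors}
There is $\omega\in\wedge^rV_1\otimes\Sym^rV_0$ such that $\omega(x)$ spans $\wedge^r\ker(\varphi|_x)$ for all $x\neq0$.
\end{lemma}

\begin{proof}
Let $\rho_0,\dots,\rho_b\in V_1^*\otimes S_1$ be the rows of $\varphi$ in the basis $z_0,\dots,z_b$ of $V_0$, and put
\[\eta_j=(-1)^j\rho_0\wedge\cdots\wedge\widehat{\rho_j}\wedge\cdots\wedge\rho_b\in\wedge^bV_1^*\otimes S_b.\]
As \eqref{koszul} is a complex, $\sum_kz_k\rho_k=0$. Substituting for $z_0\rho_0$ gives $z_0\eta_j=z_j\eta_0$. Hence $z_0$ divides $\eta_0$, and
\begin{equation}\label{eta}
\eta_j=z_j\eta\quad\text{for all }j,\qquad\text{where }\eta=\eta_0/z_0\in\wedge^bV_1^*\otimes\Sym^rV_0.
\end{equation}
For $x\neq0$ the row space $W\subset V_1^*$ of $\varphi|_x$ has dimension $b$. So some $\eta_j(x)$ spans $\wedge^bW$, and then so does $\eta(x)$. Contraction with a generator of $\wedge^{2b-1}V_1$ is an isomorphism $\wedge^bV_1^*\to\wedge^rV_1$. It carries $\wedge^bW$ to the top exterior power of $W^\perp=\ker(\varphi|_x)$. Take $\omega$ to be the image of $\eta$.
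\end{proof}

The algebra $A(\varphi)=\wedge V_1\otimes\Sym V_0\otimes S$ contains two copies of the polynomial ring. Although $\omega$ was computed from the entries of $\varphi$, which lie in $S$, we now place it in the other copy.

\begin{proof}[Proof of Theorem \ref{main}]
We first show that $\omega\otimes1\in\wedge^rV_1\otimes\Sym^rV_0\otimes S$ is a cycle. View elements of $A(\varphi)$ as $\wedge V_1$-valued polynomials in $x,y\in V_0^*$, evaluating $S$ at $x$ and $\Sym V_0$ at $y$. Then $\omega\otimes1$ is the function $\omega(y)$, and $d$ is contraction with the linear form $v\mapsto v(x,y)$ on $V_1$. This form vanishes on $\ker(\varphi|_y)$, because
\[v(x,y)=-v(y,x)=0\qquad\text{for }v\in\ker(\varphi|_y).\]
Since $\omega(y)\in\wedge^r\ker(\varphi|_y)$, we get $d(\omega\otimes1)=0$.

Section \ref{maps} now gives a chain map $\theta=\theta(\omega\otimes1):C^\vee\to C$, where $C=\Sym^r(\varphi)$. Its matrices are constant, so it is homogeneous. Let $x\neq0$. By \eqref{rank}, $x$ identifies the cokernel $L$ of $\varphi|_x$ with $\Cc$, and the map $\Sym^rV_0\to\Sym^rL$ becomes evaluation at $x$. The image of $(\omega\otimes1)|_x=\omega$ in $\wedge^rV_1\otimes\Sym^rL$ is therefore $\omega(x)$, which spans $\wedge^r\ker(\varphi|_x)$. By Lemma \ref{fiber}, $\theta|_x$ is a quasi-isomorphism. Finally, $C$ and $C^\vee$ have linear differentials and lie in degrees $0,\dots,b-1$, so $\theta$ is an isomorphism by Lemma \ref{short}.
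\end{proof}

\begin{remark}
Pairing one factor of a comultiplication with a dual element is contraction on an exterior algebra and differentiation on a symmetric algebra. So $\theta$ is the map \eqref{formula}. Since $\Delta$ is graded-cocommutative, the duality is graded-symmetric: $\theta_i^*=(-1)^{i(r-i)}\theta_{r-i}$.
\end{remark}

\section{Hermite Isomorphisms}\label{hermite}

The component $\theta_0:\wedge^rV_1^*\to\Sym^rV_0$ is $\omega$ itself. Under the hypotheses of Theorem \ref{main}, we conclude that
\[\eta:\wedge^bV_1\to\Sym^{b-1}V_0\]
is an isomorphism. Equation \eqref{eta} says that the map $\wedge^bV_1\to\wedge^bV_0\otimes\Sym^bV_0$ given by the $b\times b$ minors of $\varphi$ is $\eta$ followed by the Koszul differential on $\wedge^{b+1}V_0\otimes\Sym^{b-1}V_0$. Up to a scalar, $\eta$ is therefore the map $\psi_{b,0}$ of \cite[Section 6]{Reed}. We now specialize to binary forms.

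\begin{proof}[Proof of Theorem \ref{special}]
Let $V_0=\Sym^bU$, let $z_0$ be a highest weight vector, and put $z_k=N^kz_0$, where $N$ is the lowering operator. Then $V_1=\Sym^{2b-2}U$ is generated by $z_0\wedge z_1$, so it lies in $\wedge^2V_0$. The finite length hypothesis was used only to obtain \eqref{rank}, so it suffices to check that $\varphi|_x$ has rank $b$ for all $x\neq0$.

The locus in $\Pp^b$ where the rank is smaller is closed and $SL_2$-stable. If it is nonempty, it contains the unique closed orbit, and hence the point $x=(1,0,\dots,0)$. But for $1\leq k\leq b$, the element $N^{k-1}(z_0\wedge z_1)$ is $z_0\wedge z_k$ plus terms not involving $z_0$. So $\varphi|_x$ sends it to $z_k$, and $\varphi|_x$ has rank $b$.
\end{proof}

The property in Lemma \ref{minors} determines $\omega$ up to a scalar, since the ratio of two such tensors is a regular function on $\Pp^b$. As $SL_2(\Cc)$ has no nontrivial characters, $\omega$ is invariant in the setting of Theorem \ref{special}. Thus $\theta$ is equivariant, and $\eta$ is Reed's Hermite isomorphism
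\[\wedge^b(\Sym^{2b-2}U)\xrightarrow{\ \cong\ }\Sym^{b-1}(\Sym^bU).\]

\begin{example}
For $b=3$, the space $V_1=\Sym^4U$ has the basis
\[v_1=z_0\wedge z_1,\quad v_2=z_0\wedge z_2,\quad v_3=z_0\wedge z_3+z_1\wedge z_2,\quad v_4=z_1\wedge z_3,\quad v_5=z_2\wedge z_3,\]
in which
\[\varphi=\begin{bmatrix}
-z_1&-z_2&-z_3&0&0\\
z_0&0&-z_2&-z_3&0\\
0&z_0&z_1&0&-z_3\\
0&0&z_0&z_1&z_2
\end{bmatrix}.\]
Write $v_{ij}=v_i\wedge v_j$. Dividing the maximal minors of the last three rows by $z_0$ gives
\begin{align*}
\omega={}&z_3^2\,v_{12}-z_2z_3\,v_{13}+z_2^2\,v_{14}+(z_0z_3-z_1z_2)\,v_{15}+z_1z_3\,v_{23}\\
&-(z_0z_3+z_1z_2)\,v_{24}+z_1^2\,v_{25}+z_0z_2\,v_{34}-z_0z_1\,v_{35}+z_0^2\,v_{45}.
\end{align*}
The complex $\Sym^2(\varphi)$ has ranks $10,20,10$. The ten coefficients of $\omega$ form a basis of the quadrics, and they give $\theta_0$ and $\theta_2$. The second partial derivatives of $\omega$ form the skew-symmetric $20\times20$ matrix $\theta_1$.
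\end{example}

When $\varphi$ does not come from alternating forms, a suitable cycle can still be found. The next result, which is not needed above, is the only place where sheaves are used.

\begin{proposition}\label{general}
Let $\varphi:F\to G$ be a homogeneous map of finite graded free $S$-modules with entries in $\mm$. Suppose that for all $x\neq0$ the cokernel of $\varphi|_x$ has dimension $1$ and its kernel has dimension $r\leq b-1$. Then $\Sym^r(\varphi)$ is self-dual.
\end{proposition}

\begin{proof}
Let $\mathcal M$ and $\mathcal L$ be the kernel and cokernel bundles of $\varphi$ on $\Pp^b$, and let $\mathcal E$ be the sheafification of $\Sym^{2r}(\varphi)$. The decompositions in the proof of Lemma \ref{fiber} exist locally on $\Pp^b$. Hence the projection to $\mathcal L$ identifies $\mathcal H_i(\mathcal E)$ with $\wedge^i\mathcal M\otimes\mathcal L^{2r-i}$. This is zero for $i>r$, and it is a line bundle $\mathcal O(-e)$ for $i=r$. The sheaf of boundaries $\mathcal B\subset\mathcal E_r$ therefore has a resolution
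\[0\to\mathcal E_{2r}\to\cdots\to\mathcal E_{r+1}\to\mathcal B\to0\]
by sums of line bundles. Since $H^j(\mathcal E_{r+j}(e))=0$ for $1\leq j\leq r<b$, we get $H^1(\mathcal B(e))=0$. So a nowhere vanishing section of $\mathcal H_r(\mathcal E)(e)$ lifts to a homogeneous cycle $\omega\in\wedge^rF\otimes\Sym^rG$. Lemma \ref{fiber} applies to $\omega|_x$ for every $x\neq0$, and Lemma \ref{short} shows that $\theta(\omega)$ is an isomorphism.
\end{proof}

For $a\geq1$, the map $\Sym^{ab+b-2}U\otimes S(-1)\to\Sym^{ab}U\otimes S$ studied in \cite[Section 3.2]{RSWY} has cokernel sheaf $\mathcal O_{\Pp^b}(a)$ and a kernel bundle of rank $b-1$. Applied to this map, Proposition \ref{general} gives the self-duality that is called derived Hermite reciprocity there.

\end{document}
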